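\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cir}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Max}{\mathrm{MAX}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{Circle Bin Packing Without Augmentation:\\
A Faster Scheme and an Additive Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that packs a set of circles into at most
$\lceil(1+\eps)\OPT\rceil$ rectangular bins, which are not enlarged, in time
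$2^{(1/\eps)^{O(\log(1/\eps))}}$ times a fixed polynomial in the input length.
The scheme of Miyazawa, Pedrosa, Schouery, Sviridenko, and Wakabayashi uses
$(1+\eps)\OPT+2$ slightly enlarged bins, and its time bound is at least doubly
exponential in $1/\eps$. Our algorithm returns exact algebraic coordinates. It
can also return rational coordinates, with the same guarantee relative to the
best rational packing. The main tool is a repacking lemma: after discarding a
small area, all circles below a quasi-polynomially small size can be inflated by
a factor $1+\eps$.

As a consequence, a sublinear additive error is achievable in polynomial time. We
prove that, for rectangular bins, an additive error $O(\OPT^{1-\alpha})$ is
NP-hard to achieve for every $\alpha>0$. Under the Exponential Time Hypothesis,
the running time of a scheme like ours must be exponential in a power of
$1/\eps$.
\end{abstract}

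\section{Introduction}

An instance of the \emph{circle bin packing problem} consists of a set $\Cir$ of
$n$ circles with rational radii, and of the rational width $w$ and height $h$ of
a bin. The circles must be placed, with disjoint interiors, inside as few bins as
possible. The standard case is $w=h=1$. We write $\OPT_\R$ for the minimum number
of bins, $\OPT_\Q$ for the minimum when the centers must have rational
coordinates, and $L$ for the bit length of the instance. It is NP-hard to decide
whether $\OPT_\R=1$~\cite{DFL}.

Miyazawa, Pedrosa, Schouery, Sviridenko, and Wakabayashi~\cite[Theorem~2]{MPSSW}
gave an asymptotic approximation scheme for this problem. For fixed $\eps>0$, it
uses at most $(1+\eps)\OPT_\R+2$ bins of size $w\times(1+\gamma)h$, and its
running time is polynomial in $L$ and $\log(1/\gamma)$. The extra height makes
room for rounding the centers to rational points. Since $\gamma$ may be
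exponentially small, the large circles are placed by solving systems of
polynomial inequalities. These systems have up to $(1/\eps)^{\Theta(1/\eps)}$
variables, so the time bound is at least doubly exponential in $1/\eps$.

Much more is known in one dimension. There, an \emph{asymptotic fully
polynomial-time approximation scheme} (AFPTAS), that is, one whose running time
is also polynomial in $1/\eps$, achieves an additive term polynomial in
$1/\eps$~\cite{KK}, and an additive error $O(\log\OPT)$ is possible~\cite{HR}. We
study how close circle packing can come to these guarantees.

\subsection{Our results and techniques}

Let $\F$ be $\R$ or $\Q$. We show how to pack the circles, with centers in
$\F^2$, into at most $\lceil(1+\eps)\OPT_\F\rceil$ bins of the original size, in
time
\begin{equation}\label{eq:time}
2^{(1/\eps)^{O(\log(1/\eps))}}\,L^{O(1)}
\end{equation}
(Theorem~\ref{thm:main}). Thus the exponent drops from exponential to
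quasi-polynomial in $1/\eps$. The same improvement holds in the setting
of~\cite{MPSSW}, where a rational packing in bins of height $(1+\gamma)h$ is
compared with $\OPT_\R$. It is asked in~\cite{MPSSW} whether rational centers
always suffice. Our results do not depend on the answer.

It follows that a polynomial-time algorithm achieves the additive error
$\OPT/2^{\Omega(\sqrt{\log\log\OPT})}$ (Corollary~\ref{cor:additive}). In the
other direction, we prove that the additive error $O(\OPT^{1-\alpha})$ is NP-hard
to achieve for every $\alpha>0$, and that there is no AFPTAS with a polynomial
additive term unless $\mathrm P=\mathrm{NP}$. Under the Exponential Time
Hypothesis (ETH), the first factor of~\eqref{eq:time} cannot be replaced by
$2^{o(\eps^{-1/4})}$ (Theorem~\ref{thm:hard}). These lower bounds use long
rectangular bins.

The usual way of separating large items from small ones is to discard a range of
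sizes with an $\eps$ fraction of the area. One may have to try $1/\eps$ ranges,
and this causes the double exponential. We only look for a range whose area is a
small \emph{constant} fraction of the area of the smaller circles, for which
$O(\log(1/\eps))$ ranges suffice. Such a range is too heavy to discard, so we
repack it. We cut the packing into square tiles of random sizes, magnify the
tiles, and reassemble them, using the small tiles to fill the gaps left by the
circles that were cut. After this, only quasi-polynomially many circles per bin
need exact coordinates.

For the lower bound, we wedge a row of circles between the ends of a bin. Their
small sideways displacements store the partial sums of a \textsc{Partition}
instance. A counting argument shows that the encoding survives when the instance
is replicated and extra bins are allowed.

\subsection{Related works}

Acharya \emph{et al.}~\cite{ABGKMW} gave a PTAS for the sphere knapsack problem
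without augmentation. Chagas, Dell'Arriva, and Miyazawa~\cite{CDM} gave one for
multiple knapsacks, as well as schemes with running time $f(\eps)L^{O(1)}$ under
augmentation. A PTAS for multiple knapsacks, with areas as profits, already
yields the bound $\lceil(1+\eps)\OPT_\R\rceil$ for fixed $\eps$. Over the reals,
therefore, the new part of Theorem~\ref{thm:main} is its running time. Asymptotic
schemes with rational coordinates and no augmentation are known for
hypercubes~\cite{BCKS} and, by recent work of Dell'Arriva, Silva, and
Miyazawa~\cite{DSM}, for broad classes of polygons. The schemes for spheres and
polygons just mentioned all set aside one of $\Omega(1/\eps)$ classes of sizes.

We borrow several tools. The partition into size classes in
Section~\ref{sec:scheme}, and the use of algebraic algorithms, come
from~\cite{MPSSW}. The idea of guessing large circles up to a small error and
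then certifying their placement exactly comes from~\cite{ABGKMW}. We also use
linear grouping~\cite{FL}, recursion on nested grids as in~\cite{EJS,ABGKMW}, and
the observation from rigidity theory that a first-order flex separates touching
circles~\cite{Connelly}. Encoding numbers by circles that nearly fill pockets
goes back to~\cite{DFL}.

\paragraph{Organization}
Section~\ref{sec:exact} packs a few circles exactly, over $\R$ or $\Q$.
Section~\ref{sec:inflate} proves the repacking lemma. Section~\ref{sec:large}
treats instances without very small circles, and Section~\ref{sec:scheme} treats
all instances. Section~\ref{sec:hard} contains the lower bound, and
Section~\ref{sec:final} describes what remains open.

\section{Exact Packing over the Reals and the Rationals}\label{sec:exact}

By symmetry and scaling, we assume that $w=1\le h$. A circle is an open disk of
diameter at most~$1$. In the proofs, $\eps$ is a power of $1/2$ below a suitable
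absolute constant, logarithms have base~$2$, and $O(\cdot)$ hides only absolute
constants.

\begin{definition}
An \emph{$\F$-packing} is a packing whose centers lie in $\F^2$. We denote by
$\Max_\F(\Cir,m)$ the largest area of a subset of $\Cir$ that has an $\F$-packing
into $m$ bins.
\end{definition}

A tiling by squares \emph{cuts} a circle if no tile contains the circle. A
randomly shifted grid of mesh $\ell$ cuts a circle of diameter $d$ with
probability at most $2d/\ell$. The following standard lemma takes care of
discarded circles.

\begin{lemma}\label{lem:simple}
A $\Q$-packing of circles of total area $A$ into $\lceil 11A/h\rceil$ bins can be
found in polynomial time.
\end{lemma}

\begin{proof}
Enclose each circle in the smallest square whose side is a power of $1/2$. These
squares have total area at most $16A/\pi$. Take them in non-increasing order of
size, and put each one in a free cell of the grid of its own size. Then a unit
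square is completely filled before another is needed. A bin holds
$\lfloor h\rfloor>h/2$ unit squares, and $32/\pi<11$.
\end{proof}

Now consider $N$ circles, and a closed interval with rational endpoints for each
coordinate of each center. A \emph{solution} is a choice of centers
$x_1,\dots,x_N$ that respects the intervals and satisfies
$\|x_i-x_j\|^2\ge(r_i+r_j)^2$ for $i<j$, where $r_i$ is the radius of circle $i$.

We use the following result of Basu, Pollack, and Roy~\cite{BPR96}; see
also~\cite[Chapter~13]{BPR06}. Given $s\ge2$ polynomials of degree at most $2$ in
$k$ variables, with rational coefficients of total bit length $L$, partition
$\R^k$ into \emph{sign classes} according to the signs of the polynomials. In time
$s^{O(k)}L^{O(1)}$ one can compute \emph{sample points} that meet every connected
component of every sign class. The coordinates of a sample point are given as
rational functions of a specified real root of a univariate polynomial. Our
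$\R$-packings represent each center in this way.

\begin{lemma}\label{lem:exact}
For $\F\in\{\R,\Q\}$, we can find a solution in $\F^{2N}$, or decide that there is
none, in time $2^{N^{O(1)}}L^{O(1)}$.
\end{lemma}

\begin{proof}
For $\F=\R$, test all sample points of the constraint polynomials. Let $\F=\Q$.
Call a solution $z$ \emph{roundable} if $z_i-z_j\in\Q^2$ whenever circles $i$ and
$j$ touch. This can be tested in time polynomial in the description of $z$.

A roundable sample point yields a rational solution. Indeed, fix an axis and a
component of the contact graph. The corresponding coordinates differ by
rationals. Either they are all rational, or they are all irrational and none is
an endpoint of its interval. In the second case, we shift them by a common small
amount to make them rational. By standard root separation bounds,
$2^{N^{O(1)}}L^{O(1)}$ bits of precision suffice to preserve all strict
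inequalities.

It remains to show that, if there is a rational solution, then some sample point
is roundable. Let $x$ be a rational solution with the fewest tight constraints.
Let $Z$ be the set of points at which these constraints hold with equality, and
let $V$ be the kernel of their Jacobian at $x$. The space $V$ has a rational
basis. For $v\in V$ and a touching pair $i,j$,
\[
\|(x_i+\lambda v_i)-(x_j+\lambda v_j)\|^2=(r_i+r_j)^2+\lambda^2\|v_i-v_j\|^2 .
\]
So, for rational $v$ and small rational $\lambda\neq0$, the point $x+\lambda v$ is
a rational solution with no new tight constraint. The choice of $x$ gives
$v_i=v_j$, and by linearity this holds for all $v\in V$.

Hence the differences between touching centers, and with them the Jacobian, are
constant on $x+V$, and $x+V\subseteq Z$. Apply the implicit function theorem to a
maximal set of tight constraints with independent gradients. Near each point of
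$x+V$, it places $Z$ in a manifold of dimension $\dim V$, so $Z$ coincides with
$x+V$ there. Thus $x+V$ is open and closed in $Z$. The component of $x$ in its
sign class is a connected subset of $Z$, and therefore lies in $x+V$. Its sample
point is roundable.
\end{proof}

\section{Inflating the Small Circles}\label{sec:inflate}

In this section, we start with an $\F$-packing into one bin, and create room
around its small circles. The construction is used only in the analysis.

\subsection{Cutting the packing}

Let $\eta\le1/2$ be an absolute constant, to be chosen later, with $1/\eta$ an
integer. Assume that $\eps\le\eta$, and define
\[
I=\frac{\log(1/\eps)}{\eta},\qquad \delta=\eps^{4I}.
\]
Let $f_i$ be the total area of the circles of diameter at most $\eps^{4i}$. If
$f_I\le\eps h$, we will simply discard all circles of diameter at most $\delta$.
So suppose that $f_I>\eps h$. Since $f_0\le h$ and $(1-\eta)^I\le\eps$, there is
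an index $i<I$ with $f_{i+1}\ge(1-\eta)f_i$. Put
\[
f=f_i,\qquad u=\eps^{4i},\qquad b=\eps^2u,\qquad s=\eps^2b .
\]
A circle of diameter $d$ is \emph{fixed} if $d>b$, \emph{medium} if $s<d\le b$,
and \emph{tiny} if $d\le s$. We have $\eps h<f\le h$. The tiny circles have area
at least $f/2$, and the circles with $s<d\le u$ have area at most $\eta f$.

Let $T=\log(1/\eps)$, and let $\ell_t=4^{-t}b$ for $0\le t\le T$, so that
$\ell_T=s$. A square of side $\ell_t$ is said to have \emph{order} $t$.

\begin{claim}\label{cl:tiling}
There is a tiling of the plane by axis-parallel squares of orders $0,\dots,T$,
with rational vertices, such that:
\begin{enumerate}
\item the sum of $d^{3/2}$ over the cut medium circles is $O(\eta f/\sqrt b)$;
\item the cut tiny circles have total area $O(\eps h)$;
\item for every $t<T$, the tiles of order greater than $t$ cover an area greater
than $2^{-t}f/8$ of the union of the tiny circles.
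\end{enumerate}
The hidden constants do not depend on $\eta$.
\end{claim}

\begin{proof}
Take a randomly shifted grid of mesh $b$. Independently subdivide each cell into
squares of a single order, which is $t$ with probability $2^{-t-1}$ for $t<T$, and
is $T$ with probability $2^{-T}$. By conditioning on the order chosen for the
cell that contains its center, we see that a circle of diameter $d\le b$ is cut
with probability at most
\[
\sum_{t\ge0}2^{-t}\min\{1,2d/\ell_t\}=\sum_{t\ge0}\min\{2^{-t},2^{t+1}d/b\}
=O\bigl(\sqrt{d/b}\bigr).
\]
So the quantities in statements 1 and 2 have expectations $O(\eta f/\sqrt b)$ and
$O(h\sqrt{s/b})=O(\eps h)$. By Markov's inequality, with suitable constants each
of these statements fails with probability at most $1/4$.

For a given shift, the area in statement 3 is a sum of independent variables with
values in $[0,b^2]$. Its mean $\mu$ is at least $2^{-t-1}f/2\ge\eps^2/2$, and its
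variance is at most $b^2\mu$. By Chebyshev's inequality, it is at most $\mu/2$
with probability at most $4b^2/\mu\le8\eps^2$. Since $8\eps^2T<1/2$, all
statements hold together with positive probability. Almost surely no circle is
tangent to a grid line, so a small translation makes the vertices rational and
preserves the statements.
\end{proof}

\subsection{Reassembling the pieces}

Let $\Omega$ be the bin minus the fixed circles. We form square \emph{pieces} of
two kinds, each with a \emph{solid part}.
\begin{itemize}
\item Each tile is a piece. Its solid part is its intersection with $\Omega$,
minus the cut medium circles. It carries the circles that it contains.
\item Each cut medium circle, with $\ell_{t+1}<d\le\ell_t$, is centered in a new
square of order $t$, called its \emph{box}. The solid part of the box is the
circle. The box has area less than $16d^2$.
\end{itemize}
The solid parts have total area $\Area(\Omega)$. We ignore pieces whose solid
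part has area zero, and we say that two sets \emph{overlap} if their intersection
has positive area.

Magnify every piece, with its circles, by $1+\eps$. Let $\Gamma_t$ be the grid of
mesh $(1+\eps)\ell_t$ with a vertex at a corner of the bin. Take the pieces from
largest to smallest. Put each piece of order $t$ on a cell of $\Gamma_t$ that is
contained in $\Omega$ and overlaps no solid part placed before. This cell may lie
in the non-solid part of an earlier piece. Stop as soon as some piece cannot be
placed. A point of $\Omega$ is \emph{vacant} if it is then in no placed solid
part.

\begin{claim}\label{cl:vacant}
If the process stops at a piece of order $t$, then the vacant area is at most
$c_1\eta f2^{-t}$, where $c_1$ is a constant independent of $\eta$.
\end{claim}

\begin{proof}
Every placed piece is a union of cells of $\Gamma_t$. Let $Q$ be a cell of
$\Gamma_t$. If $Q$ lies in no placed piece, then $Q\not\subseteq\Omega$, because
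the process stopped. Its vacant points are therefore within distance $2\ell_t$ of
the boundary of the bin or of a fixed circle.

Otherwise, let $P$ be the last piece placed over $Q$. Then $Q\subseteq\Omega$,
and no other solid part overlaps $Q$. So the solid part of $P$ overlaps $Q$. Undo
the translation and the magnification of $P$. Each vacant point of $Q$ becomes a
non-solid point of $P$ within distance $2\ell_t$ of a solid point. If $P$ is a
box, this point is within $2\ell_t$ of the boundary of its circle. If $P$ is a
tile, then either the point is within $2\ell_t$ of the boundary of the bin or of
a fixed circle, or it is inside a cut medium circle and within $2\ell_t$ of its
boundary. The tiles do not overlap in their original positions, so the vacant
area is
\[
O\Bigl(\ell_t\Bigl(h+\sum_{\text{fixed}}d\Bigr)
+\sum_{\text{cut medium}}\min\{d^2,d\ell_t\}\Bigr).
\]
We split the fixed circles at diameter $u$, and use
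$h\le h/u=\eps^2h/b\le\eta f/b$, to get
\[
h+\sum_{\text{fixed}}d=O(h/u+\eta f/b)=O(\eta f/b).
\]
So the first term is $O(\eta f4^{-t})$. Since
$\min\{d^2,d\ell_t\}\le d^{3/2}\sqrt{\ell_t}$, statement~1 of
Claim~\ref{cl:tiling} bounds the second term by
$O(\eta f\sqrt{\ell_t/b})=O(\eta f2^{-t})$.
\end{proof}

We now fix $\eta$ so that $c_1\eta\le1/16$. Then
$1/\delta=(1/\eps)^{O(\log(1/\eps))}$, and we obtain the repacking lemma.

\begin{lemma}\label{lem:inflate}
Suppose that a set of circles has an $\F$-packing into one bin. One can discard
circles of total area $O(\eps h)$, and inflate by $1+\eps$ every remaining circle
of diameter at most $\delta$, so that the resulting set has an $\F$-packing into
the same bin.
\end{lemma}

\begin{proof}
If $f_I\le\eps h$, discard all circles of diameter at most $\delta$. Otherwise,
run the process above, and discard the cut tiny circles and the circles carried
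by unplaced pieces. Every remaining circle that is not fixed has been magnified,
and $b\ge\delta$. Magnified circles of original diameter greater than $\delta$ can
be shrunk back. All maps used have rational coefficients.

It remains to bound the total solid area $U$ of the unplaced pieces, measured
before magnification. If all pieces are placed, then $U=0$. Suppose that the
process stops at order $t$. The vacant area equals
\[
\Area(\Omega)-(1+\eps)^2(\Area(\Omega)-U)\ge U-3\eps h .
\]
By Claim~\ref{cl:vacant}, $U\le3\eps h+2^{-t}f/16$. If $t=T$, this gives
$U\le4\eps h$. If $t<T$, then no tile of order greater than $t$ was placed, so
$U\ge2^{-t}f/8$ by statement~3 of Claim~\ref{cl:tiling}. Hence
$U\le3\eps h+U/2$, and $U\le6\eps h$.
\end{proof}

\section{Approximate Packing of Large Circles}\label{sec:large}

Throughout this section, we assume that
\begin{equation}\label{eq:large}
h\le2/\eps,\quad\text{and every diameter exceeds }\eps^{2/\eps}=2^{-J},
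\text{ where }J=2\log(1/\eps)/\eps .
\end{equation}
A bin may still hold exponentially many circles. Lemma~\ref{lem:inflate} lets us
apply Lemma~\ref{lem:exact} to only $O(h/\delta^2)$ of them. A circle has
\emph{level} $i$, where $0\le i<J$, if its diameter lies in $(2^{-i-1},2^{-i}]$.

\subsection{Listing configurations}

Suppose first that there are $K\le2J/\eps$ distinct radii. A \emph{configuration}
is a vector of $K$ multiplicities that describes circles of total area at most
$h$. Its entries are $O(4^Jh)$, so there are only $2^{(1/\eps)^{O(1)}}$
configurations.

\begin{lemma}\label{lem:list}
In time~\eqref{eq:time}, we can compute a set $\mathcal X$ of configurations, each
with an $\F$-packing into one bin, that has the following property. Every
configuration with an $\F$-packing into one bin becomes a member of $\mathcal X$
after the removal of circles of total area $O(\eps h)$.
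\end{lemma}

\begin{proof}
Call a circle \emph{minor} if its diameter is at most $\delta$, and \emph{major}
otherwise. Let $\tau=\eps2^{-J}/8$. We first bring a given $\F$-packing into a
restricted form. Apply Lemma~\ref{lem:inflate}, and shrink the minor circles back
around their centers. Each minor circle is now at distance more than $4\tau$ from
the other circles and from the boundary of the bin.

Move the center of each minor circle to a nearest point of $\tau\Z^2$. For a
major circle of radius $r$, let $g$ be a point of $\tau\Z^2$ nearest to its
center. Its \emph{window} is the square $g+[-\tau/2,\tau/2]^2$, and its
\emph{shadow} is the circle of radius $r+\tau$ centered at $g$. The major circle
stays inside its shadow wherever its center is put in the window. The minor
circles lie in the bin, and avoid each other and all shadows.

For $\sigma\in\tau\Z^2\cap[0,1)^2$ and $2^{-i}\le\delta$, let the \emph{grid of
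level $i$} have mesh $2^{-i}/\eps$ and a vertex at $\sigma$. These grids are
nested. A minor circle is cut by the grid of its own level for at most a $4\eps$
fraction of the choices of $\sigma$. So, for some $\sigma$, we can remove all such
circles at a loss of at most $4\eps h$ in area.

We now compute the configurations of all packings of this form. Enumerate
$\sigma$, and the radii and windows of the $O(h/\delta^2)$ major circles. There are
$2^{O(Jh/\delta^2)}$ choices. For each one, use Lemma~\ref{lem:exact} to find an
$\F$-packing of the major circles into the bin, with centers in their windows.
Reject the choice if there is none.

The minor circles are added by a recursive procedure. It receives a cell $Q$ of
the grid of level $i$, and a set $Y$ of obstacles. Call a placed circle
\emph{admissible} if it has level at least $i$, is centered in $\tau\Z^2$, lies in
$Q$ and in the bin, avoids $Y$, and is not cut by the grid of its level. The
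procedure returns all configurations of disjoint admissible circles, with one
packing for each. If $i\ge J$, this is just the empty configuration. Otherwise,
it tries every set $W$ of disjoint admissible circles of level $i$. It calls
itself on the four subcells of $Q$ with obstacles $Y\cup W$, and forms all sums of
the configuration of $W$ and one configuration from each subcell. This is correct
because every admissible circle of level greater than $i$ lies in one subcell.

Each set $W$ has $O(1/\eps^2)$ circles, so there are $2^{O(J/\eps^2)}$ choices for
it. The depth is at most $J$, so there are $2^{O(J^2/\eps^2)}$ calls, and each
handles lists of $2^{(1/\eps)^{O(1)}}$ configurations. We run the procedure on the
$O(h/\delta^2)$ cells of the coarsest grid that meet the bin, with the shadows as
obstacles. We combine the results one cell at a time, removing duplicates, and
add the major circles. The total time is within~\eqref{eq:time}.
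\end{proof}

\subsection{Filling a given number of bins}

We now allow any number of distinct radii.

\begin{theorem}\label{thm:large}
Suppose that~\eqref{eq:large} holds. Given $m$, we can find in
time~\eqref{eq:time} an $\F$-packing into $m$ bins of a subset of $\Cir$ with area
at least $\Max_\F(\Cir,m)-O(\eps)\Area(\Cir)$.
\end{theorem}

\begin{proof}
If $mh\ge11\Area(\Cir)$, Lemma~\ref{lem:simple} packs all circles. Otherwise, we
can afford to lose an area $O(\eps mh)$.

For each level with $n_i>2/\eps$ circles, sort their areas as
$a_1\ge a_2\ge\cdots$, and split the list into consecutive groups of
$g=\lfloor\eps n_i\rfloor$ circles, the last possibly smaller. Round each circle
down to the smallest one in its group, and let $a'_j$ be the rounded area. Then
$a_j\ge a'_j\ge a_{j+g}$, where $a_j=0$ for $j>n_i$, and
\[
\sum_j(a_j-a_{j+g})\le ga_1\le4\eps\sum_ja_j .
\]
So the rounding decreases $\Max_\F$ by at most $4\eps\Area(\Cir)$. Conversely, in
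a packing of rounded circles we can replace the $j$-th one by the original circle
$j+g$, if it exists, and lose at most $4\eps\Area(\Cir)$.

The rounded instance has $K\le2J/\eps$ radii. Let $\nu$ be its vector of
multiplicities, let $\mathcal X$ be given by Lemma~\ref{lem:list}, and consider
the program
\[
\text{maximize}\ \sum_{z\in\mathcal X}\Area(z)\,x_z
\quad\text{subject to}\quad
\sum_{z\in\mathcal X}x_z\le m,\quad
\sum_{z\in\mathcal X}x_z\,z\le\nu,\quad x_z\in\Z_+ .
\]
Its value is within $O(\eps mh)$ of the optimum for the rounded instance. If
$m\le K/\eps$, we solve it by trying all lists of at most $m$ configurations.
Otherwise, we round down an optimal basic solution of the linear relaxation. It
has at most $K+1$ nonzero variables, so we lose at most $(K+1)h\le2\eps mh$.
\end{proof}

\section{An Approximation Scheme Without Augmentation}\label{sec:scheme}

We reduce the general problem to Theorem~\ref{thm:large} by means of the size
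classes of~\cite{MPSSW}. The algorithm guesses the optimal number $m$ of bins, and
fills these bins class by class. Whatever does not fit is packed by a single
application of Lemma~\ref{lem:simple}. We assume that $h<n$, since otherwise the
circles can be stacked in one bin.

\subsection{The algorithm}

\noindent\textbf{Algorithm 1} \emph{Packing without augmentation}

\smallskip\noindent
Let $q=1/\eps$. For each $m=1,\dots,n$, perform the steps below. Return the best
packing found.
\begin{enumerate}
\item Open $m$ bins. If $h>2/\eps$, slice each one horizontally into
$\lfloor\eps h\rfloor$ equal parts, whose height lies in $[1/\eps,2/\eps]$.
These parts serve as the bins in steps~\ref{st:first} and~\ref{st:next}.

\item Set aside the circles of diameter at most $\eps/n$. For $i\ge0$, let $G_i$
consist of the other circles with diameter in $(\eps^{2i+2},\eps^{2i}]$.

\item\label{st:aside} Choose $t\in\{1,\dots,q\}$ so that
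$G_t\cup G_{t+q}\cup G_{t+2q}\cup\cdots$ has area at most $\eps\Area(\Cir)$, and
set these circles aside.

\item Let $S_0=G_0\cup\dots\cup G_{t-1}$. For $j\ge1$, let $S_j$ be the union of
the sets $G_i$ with $t+(j-1)q<i<t+jq$, and let $w_j=\eps^{2(t+(j-1)q)+1}$.

\item\label{st:first} Pack a subset of $S_0$ into the bins, using
Theorem~\ref{thm:large}.

\item\label{st:next} For each nonempty $S_j$ with $j\ge1$, in increasing order,
draw a grid of mesh $w_j$ on every bin. Call a cell \emph{free} if it lies in the
bin and avoids the circles packed so far. Pack a subset of $S_j$ into the free
cells, using Theorem~\ref{thm:large} after scaling by $1/w_j$.

\item\label{st:last} Pack all unpacked circles into new bins of size $1\times h$,
using Lemma~\ref{lem:simple}.
\end{enumerate}

The diameters in $S_j$ exceed $w_{j+1}/\eps$, and for $j\ge1$ they are at most
$\eps w_j$. Since $w_1/\eps\ge\eps^{2q}$ and $w_{j+1}=\eps^{2q}w_j$,
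condition~\eqref{eq:large} holds in every call.

\subsection{Analysis}

A loss of $O(\eps mh)$ in area may occur at any class. The next lemma shows that
these losses do not accumulate, because circles that are left out make room for
later classes.

\begin{lemma}\label{lem:loss}
For $m=\OPT_\F$, the circles that reach step~\ref{st:last} have total area
$O(\eps mh)$.
\end{lemma}

\begin{proof}
Let $M=mh\ge\Area(\Cir)$. From an optimal $\F$-packing, delete the circles that
were set aside and those that cross a slicing line. The circles crossing one such
line lie in a $1\times2$ rectangle. So we delete an area of at most $4\eps M$.
Call the remaining packing $P^*$. Let $X_j^*$ and $X_j$ be the areas of the
circles of $S_0\cup\dots\cup S_{j-1}$ packed by $P^*$ and by the algorithm,
respectively, and let $D_j=X_j^*-X_j$. By Theorem~\ref{thm:large},
$D_1\le O(\eps)\Area(S_0)$.

Let $j\ge1$. Consider any packing of circles of $S_0\cup\dots\cup S_{j-1}$ into
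the bins, and any grid of mesh $w_j$. The cells that meet the boundary of a
circle of diameter $d>w_j/\eps$ have area $O(dw_j)=O(\eps d^2)$. Hence the cells
that meet the boundary of a circle or of a bin have total area at most $c\eps M$,
for an absolute constant $c$. In particular, the free cells of the algorithm have
area at least $M-X_j-c\eps M$.

Over $P^*$, draw a grid of mesh $w_j$ that cuts circles of $S_j$ of total area at
most $2\eps\Area(S_j)$. As in Claim~\ref{cl:tiling}, its vertices can be taken
rational. The cells that contain a circle of $S_j$ have area at most
$M-X_j^*+c\eps M$. Translate as many of them as possible, with their circles of
$S_j$, onto the free cells. Those left over have area at most
$\max\{0,2c\eps M-D_j\}$. By Theorem~\ref{thm:large},
\[
X_{j+1}-X_j\ge X^*_{j+1}-X^*_j-\max\{0,2c\eps M-D_j\}-O(\eps)\Area(S_j).
\]
Equivalently, $D_{j+1}\le\max\{D_j,2c\eps M\}+O(\eps)\Area(S_j)$. By induction,
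$D_j\le2c\eps M+O(\eps)\Area(\Cir)=O(\eps M)$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~1 runs in time~\eqref{eq:time}.
\end{lemma}

\begin{proof}
If $j\ge1$ and $S_j$ is nonempty, then $w_j>1/n$. Since $mh\le n^2$, each
iteration of step~\ref{st:next} examines $O(n^4)$ cells. Testing a cell against a
circle takes a constant number of sign determinations at its center. Every call
to Theorem~\ref{thm:large} has a rational input of length $L^{O(1)}$, and its
output is only scaled and translated by rationals. Thus the algebraic degrees do
not grow from one class to the next.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $(\Cir,w,h)$ be an instance of circle bin packing, let $0<\eps\le1/2$, and let
$\F\in\{\R,\Q\}$. An $\F$-packing of $\Cir$ into at most
$\lceil(1+\eps)\OPT_\F\rceil$ bins of size $w\times h$ can be computed
deterministically in time $2^{(1/\eps)^{O(\log(1/\eps))}}L^{O(1)}$.

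Moreover, for $0<\gamma\le1/2$, a $\Q$-packing into at most
$\lceil(1+\eps)\OPT_\R\rceil$ bins of size $w\times(1+\gamma)h$ can be computed
within the same bound, with $L+\log(1/\gamma)$ in place of $L$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:simple} and~\ref{lem:loss}, the run with $m=\OPT_\F$ uses at
most $m+\lceil O(\eps)m\rceil$ bins. The first statement follows from
Lemma~\ref{lem:time}, after decreasing $\eps$ by a constant factor.

For the second, we use~\cite[Lemma~2]{MPSSW}: if the centers violate each distance
and boundary constraint by at most $\xi h$, where $\xi h$ is below every radius,
then a packing into a bin of height $(1+n\sqrt{6\xi})h$ can be found efficiently.
Its construction preserves rationality when $\sqrt{6\xi}$ is rational. Decrease
$\gamma$, if necessary, to a power of $1/2$ for which $\xi=\gamma^2/(6n^2)$
satisfies the condition on the radii. Then apply that lemma to rational
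approximations of the centers of our $\R$-packing.
\end{proof}

\begin{corollary}\label{cor:additive}
There is a polynomial-time algorithm that finds an $\F$-packing into at most
$\OPT_\F+\OPT_\F/2^{\Omega(\sqrt{\log\log\OPT_\F})}$ bins of size $w\times h$, as
$\OPT_\F\to\infty$. For every $\eps\le1/2$, it uses at most
$(1+\eps)\OPT_\F+2^{(1/\eps)^{O(\log(1/\eps))}}$ bins.
\end{corollary}

\begin{proof}
We may assume that $n$ is large. Apply Theorem~\ref{thm:main} with accuracy
$\eps_n=2^{-c\sqrt{\log\log n}}$. For a small constant $c>0$, the running time is
polynomial. The first bound follows from $\OPT_\F\le n$. For the second, either
$\eps_n\le\eps$ or $n\le2^{(1/\eps)^{O(\log(1/\eps))}}$, and no packing has more
than $n$ nonempty bins.
\end{proof}

\section{A Lower Bound on the Additive Error}\label{sec:hard}

In \textsc{Partition}, we are given nonnegative integers $c_1,\dots,c_k$, and we
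ask for signs $\chi_i\in\{-1,1\}$ with $\sum_i\chi_ic_i=0$. The problem is
NP-hard. Under ETH, \textsc{Subset Sum} with $k$ numbers cannot be solved in
time $2^{o(k)}$ times a polynomial in the input length~\cite{JLL}. The same holds
for \textsc{Partition}, as the standard reduction adds only two numbers. By
appending a zero if necessary, we assume that $N=k+1$ is odd.

\subsection{The construction}

Let $B=2N(1+\max_ic_i)$, and define
\[
a_i=B^i+c_i,\quad a'_i=B^i-c_i\quad(1\le i\le k),\qquad
a_0=\sum_{i=1}^kB^i,\qquad \Lambda=2a_0 .
\]
The \emph{labels} are the integers $\pm a_0$, $\pm a_i$, and $\pm a'_i$. Labels may
repeat in the next lemma, which is what allows us to replicate the instance.

\begin{lemma}\label{lem:labels}
If some $N$ labels, not necessarily distinct, sum to zero, then the
\textsc{Partition} instance has a solution.
\end{lemma}

\begin{proof}
Collect the terms as $-z_0a_0+\sum_i(z_ia_i+z'_ia'_i)$. Then
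$|z_0|+\sum_i(|z_i|+|z'_i|)$ is odd and at most $N$, and
\[
\sum_ic_i(z_i-z'_i)+\sum_iB^i(z_i+z'_i-z_0)=0 .
\]
The first sum, and each number $z_i+z'_i-z_0$, is smaller than $B$ in absolute
value. Hence they all vanish. It follows that $Nz_0=z_0+\sum_i(z_i+z'_i)$ is odd,
so $z_0\ne0$. Now $|z_i|+|z'_i|\ge|z_0|\ge1$ for each $i$, and the bound $N$ forces
equality. Thus the numbers $\chi_i=z_i-z'_i$ are the required signs.
\end{proof}

Let $\theta=1/(CN\Lambda)$, where $C$ is a sufficiently large integer constant.
The hidden constants below do not depend on $C$. We draw the bin with its long
side, the height, horizontal:
\[
[0,\,8(N+1)]\times[-4-\theta^2,\,4+\theta^2].
\]
There are three kinds of circles.
\begin{itemize}
\item A \emph{row circle} has radius $4$.
\item A \emph{wedge} with label $e$ has radius $1+\rho(e)$, where
$16\rho(e)=6\theta^2+3\theta^2e/\Lambda-16\theta^3$.
\item A \emph{corner circle} has a fixed rational radius, of bit length
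$O(\log(1/\theta))$, in $[s_1-2\theta^3,s_1-\theta^3]$. Here
$s_0=12-8\sqrt2\approx0.686$ and $s_1=s_0+\theta^2/(2+\sqrt2)$.
\end{itemize}
For even $m$, the instance $\Cir_m$ has $(N+1)m$ row circles and $4m$ corner
circles. It has $m$ wedges with each of the labels $\pm a_0$ and, for every
$i\ge1$, it has $m/2$ wedges for each of $a_i,-a_i,a'_i,-a'_i$.

We record two computations. Suppose that $N+1$ row circles have centers
$(8i+4,v_i)$, for $0\le i\le N$, with $|v_i|\le\theta^2$. Consider a wedge of
radius $1+\rho$ centered at $(8i+\xi,3+\zeta)$, where $1\le i\le N$ and
$\xi,\zeta=O(\theta^2)$. It lies in the bin and avoids its two neighbors if and
only if
\begin{equation}\label{eq:wedge}
\zeta+\rho\le\theta^2,\qquad
4\xi+3(\zeta-v_{i-1})\ge5\rho,\qquad
-4\xi+3(\zeta-v_i)\ge5\rho,
\end{equation}
up to errors $O(\theta^4)$ in the last two inequalities. These come from expanding
the squared distances around $4^2+3^2=5^2$. Next, a circle of radius
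$r=s_0+O(\theta^2)$ pushed into the upper left corner avoids the first row circle
if and only if $(4-r)^2+(4+\theta^2-v_0-r)^2\ge(4+r)^2$. Since
$4+s_0=\sqrt2(4-s_0)$, this means
\begin{equation}\label{eq:corner}
r\le s_1-v_0/(2+\sqrt2),
\end{equation}
again up to an error $O(\theta^4)$. Symmetric statements hold at the right end
and, with the signs of the $v_i$ reversed, in the lower half of the bin.

\subsection{Analysis}

\begin{lemma}\label{lem:yes}
If the \textsc{Partition} instance has a solution, then $\Cir_m$ has a
$\Q$-packing into $m$ bins.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_N$ be the labels $-a_0$ and $B^i+\chi_ic_i$, for $1\le i\le k$.
Their sum is zero, and their absolute values sum to $\Lambda$. Place the row
circles with
\[
v_i=(-1)^i\theta^2(e_1+\dots+e_i)/\Lambda .
\]
Then $|v_i|\le\theta^2$ and $v_0=v_N=0$. By~\eqref{eq:corner}, four corner circles
fit. Let $g_i=(-1)^{i+1}e_i$, so that $v_{i-1}+v_i=-\theta^2g_i/\Lambda$. Place a
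wedge with label $g_i$ near $(8i,3)$, taking $\zeta=\theta^2-\rho(g_i)$ and
$\xi=\frac38(v_{i-1}-v_i)$. The last two inequalities of~\eqref{eq:wedge} then hold
with slack $8\theta^3$, which absorbs the errors. Symmetrically, a wedge with
label $-g_i$ fits near $(8i,-3)$. Fill $m/2$ bins in this way, and $m/2$ bins using
the signs $-\chi_i$. This packs exactly the circles of $\Cir_m$.
\end{proof}

For the converse, we allow the long side of each bin to be extended by up to
$\theta^4$. A bin is \emph{full} if it contains $N+1$ row circles and $2N$ wedges.

\begin{lemma}\label{lem:bin}
A bin contains at most $N+1$ row circles. If it contains $N+1$, then it contains
at most $2N$ wedges. In a full bin, let $v_0,\dots,v_N$ be the ordinates of the row
centers, from left to right. Then:
\begin{enumerate}
\item the wedges form $N$ pairs, whose labels $e_i^+,e_i^-$ satisfy
$e_i^\pm\le\mp\Lambda(v_{i-1}+v_i)/\theta^2+O(\Lambda\theta)$;
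\item there are at most four corner circles and, if there are four, then
$|v_0|,|v_N|=O(\theta^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ordinates of the row centers lie in $[-\theta^2,\theta^2]$, so their abscissas
differ by at least $\sqrt{64-4\theta^4}\ge8-\theta^4$. Hence there are at most
$N+1$ row circles. If there are $N+1$, their abscissas are
$8i+4+O(N\theta^4)=8i+4+O(\theta^3)$. In this case, \eqref{eq:wedge}
and~\eqref{eq:corner} remain necessary, with errors $O(\theta^3)$.

Let $(x,y)$ be the center of a wedge or corner circle of radius $r$ in such a bin.
Its vertical distance to each row center is at most $4-r+2\theta^2$. So its
horizontal distance to each row center is at least
\[
\sqrt{(4+r)^2-(4-r)^2}-O(\theta^2)=4\sqrt r-O(\theta^2).
\]
For a wedge, this gives $x=8i+O(\theta^2)$ for some $1\le i\le N$, and then
$|y|=3+O(\theta^2)$. There are $2N$ such places, and each holds at most one wedge.
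Eliminating $\xi$ and $\zeta$ from~\eqref{eq:wedge}, we find that the upper wedge
satisfies $16\rho\le6\theta^2-3(v_{i-1}+v_i)+O(\theta^3)$. Together with its
mirror image, this is statement~1.

For a corner circle, $4\sqrt{s_0}=4-s_0$ gives $|x-8i|\le s_0+O(\theta^2)$ for some
$0\le i\le N+1$. Also $2.4<|y|<3.4$, since $\sqrt{(4+s_0)^2-16}>2.4$. In a full
bin, $1\le i\le N$ is impossible, as $(x,y)$ would be within distance $1$ of the
center of a wedge. So $x$ is at distance $s_0+O(\theta^2)$ from an end of the bin,
and each of the four corners holds at most one such circle. Pushing the circle
into its corner only increases its distance from the row circle. Thus
\eqref{eq:corner} applies, and gives $v_0\le O(\theta^3)$ if the upper left corner
is occupied. The other three corners complete statement~2.
\end{proof}

\begin{lemma}\label{lem:no}
If $\Cir_m$ can be packed into at most $m+m/(CN^4)$ bins, even extended ones, then
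the \textsc{Partition} instance has a solution.
\end{lemma}

\begin{proof}
Adding empty bins if necessary, let the number of bins be $m+\Delta$, with
$0\le\Delta\le m/(CN^4)$. By area, each bin contains $O(N)$ circles. Counting the
row circles shows that at most $(N+1)\Delta$ bins have fewer than $N+1$ of them.
These bins contain $O(N^2\Delta)$ wedges. The other bins contain at most $2N$
wedges each, and at least $2Nm-O(N^2\Delta)$ together. So only $O(N^2\Delta)$ bins
are not full, and they contain $O(N^3\Delta)$ circles. By the same count for the
corner circles, only $O(N^3\Delta)$ full bins have fewer than four of them.

Give the $j$-th smallest positive label the \emph{rank} $j$, and give its negative
the rank $-j$. The ranks of all wedges of $\Cir_m$ sum to zero, and those in
non-full bins contribute at most $O(N^4\Delta)$. For a pair in a full bin,
Lemma~\ref{lem:bin} gives $e_i^++e_i^-\le O(\Lambda\theta)<1$, and hence
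$e_i^++e_i^-\le0$. So the ranks in the pair sum to zero if $e_i^-=-e_i^+$, and to at
most $-1$ otherwise. Therefore only $O(N^4\Delta)$ pairs have $e_i^-\ne-e_i^+$.

Since $C$ is large, these exceptions involve fewer than $m$ bins. So some full bin
has four corner circles, and has $e_i^-=-e_i^+$ for every $i$. In this bin, the two
inequalities of statement~1 give
$e_i^+=-\Lambda(v_{i-1}+v_i)/\theta^2+O(\Lambda\theta)$. The alternating sum
telescopes, and by statement~2,
\[
\Bigl|\sum_{i=1}^N(-1)^ie_i^+\Bigr|
\le\frac{\Lambda(|v_0|+|v_N|)}{\theta^2}+O(N\Lambda\theta)=O(1/C)<1 .
\]
The sum is an integer, so it is zero, and Lemma~\ref{lem:labels} applies.
\end{proof}

\begin{theorem}\label{thm:hard}
The following hold for circle bin packing with rectangular bins, where $\OPT$ is
either $\OPT_\R$ or $\OPT_\Q$.
\begin{enumerate}
\item Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm uses at most
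$\OPT+O(\OPT^{1-\alpha})$ bins, for any fixed $0<\alpha\le1$.
\item Unless $\mathrm P=\mathrm{NP}$, no algorithm with running time
$(L/\eps)^{O(1)}$ uses at most $(1+\eps)\OPT+(1/\eps)^{O(1)}$ bins.
\item Under ETH, no algorithm with running time $2^{o(\eps^{-1/4})}L^{O(1)}$ uses at
most $(1+\eps)\OPT+2^{o(\eps^{-1/4})}$ bins.
\end{enumerate}
The statements remain true if the algorithm may use bins of size
$w\times(1+\gamma)h$, with $\gamma>0$ given in binary as part of the input.
\end{theorem}

\begin{proof}
Run the algorithm on $\Cir_m$, with $\gamma=\theta^4/(8(N+1))$, and accept if it
uses at most $m+m/(CN^4)$ bins. The input length is $m$ times a polynomial in the
length of the \textsc{Partition} instance. By Lemma~\ref{lem:no}, we accept only
instances with a solution. If there is a solution, then $\OPT\le m$ by
Lemma~\ref{lem:yes}, and it remains to choose $m$ so that we accept.

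For statement~1, let $m$ be a sufficiently large fixed power of $2N$. For the other
two, let $\eps=1/(2CN^4)$, and choose an even $m$ such that $\eps m$ is at least the
additive term. We can take $m=N^{O(1)}$ in statement~2, and $m=2^{o(N)}$ in
statement~3. This solves \textsc{Partition} in polynomial time in the first two
cases, and in time $2^{o(k)}$ times a polynomial in the third.
\end{proof}

\section{Final Remarks}\label{sec:final}

Corollary~\ref{cor:additive} and Theorem~\ref{thm:hard} determine the exponent of
the additive error achievable in polynomial time: the error can be made $o(\OPT)$,
but not $O(\OPT^{1-\alpha})$, unless $\mathrm P=\mathrm{NP}$. We have not
determined the optimal dependence on $\eps$. Under ETH, the logarithm of the best
factor in~\eqref{eq:time} lies between a polynomial and a quasi-polynomial in
$1/\eps$. The only source of the quasi-polynomial is the threshold $\delta$. If
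Lemma~\ref{lem:inflate} held with $\delta=\eps^{O(1)}$, the same algorithm would
run in time $2^{(1/\eps)^{O(1)}}L^{O(1)}$. We do not know whether it does.

Our algorithm applies to all rectangular bins, including unit squares, while the
hard instances have bins of aspect ratio about $N+1$. It remains open whether
Theorem~\ref{thm:hard} holds for square bins.

\end{document}
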